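\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle\kappa^+|}
\newcommand{\ket}{|\kappa^-\rangle}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\proof}{\noindent\textit{Proof}: }
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\Large\textsf{Complete spectrum of the $gl(M|N)$ open spin chains\\[3mm]
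with soliton non-preserving boundary conditions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The spectrum of the $gl(M|N)$ open spin chain with soliton non-preserving boundaries is determined for any two invertible reflection matrices of the same symmetry type, diagonal or not. We prove that a polynomial is an eigenvalue of the transfer matrix if and only if it satisfies one explicit functional equation. The result holds for every length and for all non-resonant inhomogeneities. It includes the homogeneous alternating chain whenever its transfer matrix is invertible at the origin.

For generic boundaries we obtain Bethe Ansatz equations of a new kind, in which some twists are among the unknowns. For generic inhomogeneities their solutions are in bijection with the multiplets of the chain. We also show that the dressing functions of the analytical Bethe Ansatz miss part of the spectrum.
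\end{abstract}

\section*{Introduction}

An integrable open spin chain is built from a solution $R$ of the Yang--Baxter equation and two solutions $K^\pm$ of a reflection equation \cite{Skl}. The construction provides commuting transfer matrices, but not their spectrum. One then looks for equations which every eigenvalue satisfies, and whose solutions are all eigenvalues.

For closed rational chains this problem was solved by Mukhin, Tarasov and Varchenko for $gl(N)$ \cite{MTV}, and by Chernyak, Leurent and Volin for $gl(M|N)$ \cite{CLV}. For open chains there are two types of boundaries. Non-diagonal soliton preserving boundaries have been studied by the off-diagonal Bethe Ansatz \cite{CYSW} and by separation of variables \cite{MN}. Soliton non-preserving (SNP) boundaries exchange the fundamental representation with its conjugate, and are governed by twisted Yangians \cite{MNO,NO}. They are the subject of this paper.

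The SNP chain was introduced by Doikou \cite{Doi}. Arnaudon, Avan, Cramp\'e, Doikou, Frappat and Ragoucy \cite{AACDFR} classified its reflection matrices for $sl(M|N)$ and proposed Bethe equations for diagonal ones, starting from an assumed form of the eigenvalues (see also \cite{ACDFR}). Bethe vectors for $gl(N)$ were later constructed in \cite{GMR,Reg}. All these works start from a pseudo-vacuum. However, two generic symmetric reflection matrices leave only a finite symmetry group, and there is then no pseudo-vacuum. To our knowledge no solution has been published for such boundaries, and the works just quoted do not prove completeness for diagonal ones.

We solve the spectral problem for all pairs $K^\pm$ of the same symmetry type. Theorem \ref{th:main} gives a necessary and sufficient condition for a polynomial to be an eigenvalue. It covers the orthogonal, symplectic and supersymmetric chains at once, with no genericity assumption on the boundaries. Theorem \ref{th:bae} gives explicit and complete Bethe equations for generic parameters. We do not treat one symmetric and one antisymmetric reflection matrix, and we do not construct eigenvectors.

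The method is to read the generating function of the fused transfer matrices as a \emph{differential} operator in the generating variable. This operator is skew-adjoint and factorises as $A^*(p\partial+\partial p)A$, where $p$ depends only on the boundaries. The spectrum is characterised by the ranks of its polar parts. Several ingredients are borrowed. Fusion relations at the inhomogeneities are used as in \cite{CYSW,MN}. The description of $A$ by local lattices is that of Wilson's adelic Grassmannian \cite{Wil}, in its trigonometric form \cite{Hai}. The passage to Casoratians is the bispectral duality of \cite{MTVb}. The reduction of section \ref{sect:red} is modelled on the B\"acklund transformations of the nested Bethe Ansatz \cite{KSZ}.

The paper is organised as follows. Sections 1 and 2 introduce the transfer matrix and its symmetry. The results are stated in section 3, and compared there with the analytical Bethe Ansatz. Section 4 translates the functional equation into local conditions and bounds the dimension of its set of solutions from above. Section 5 bounds this dimension from below, so that every solution can be deformed to a generic one. Section 6 completes the proofs. The fusion relations are derived in the appendix.

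\section{Reflection matrices and transfer matrix}

\subsection{The $R$ and $K$ matrices}

Let $V=\CC^{M|N}$ and $\delta=M-N$. Tensor products are graded, $\cP$ is the graded permutation, and
\begin{equation}
R(u)=u-\cP .
\end{equation}
By \cite[Proposition 5.3]{AACDFR}, an even invertible SNP reflection matrix is, up to a scalar function, a constant matrix which is symmetric or antisymmetric. In invariant terms, $K^-$ is an even non-degenerate tensor $\ket\in V\otimes V$ and $K^+$ is an even non-degenerate form $\bra$. Each is an eigenvector of $\cP$. We assume that the two eigenvalues are equal; this is the case considered in the Bethe Ansatz of \cite{AACDFR}. Reversing the grading changes the sign of $\cP$, so we may take
\begin{equation}
\cP\ket=\ket,\qquad \bra\cP=\bra .
\end{equation}
Then $N=2n$ is even. The orthogonal chains have $N=0$ and the symplectic ones have $M=0$.

We define the transposition $^t$ and the \emph{twist} $g=K^-K^+$ by
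\begin{equation}
X_2\ket=X_1^t\ket,\qquad \bra X_1\ket=\str(gX).
\end{equation}
The twist can be any even invertible matrix with $g^t=g$. The operator $Q=\cP^{t_1}$ obeys $Q^2=\delta Q$ and $\cP Q=Q\cP=Q$.

The eigenvalues of $g$ are written $g_1,\dots,g_M$ on the even part of $V$, and $h_1,h_1,\dots,h_n,h_n$ on the odd part. We set
\begin{equation}
p(x)=\frac{\prod_{i=1}^M(1-g_ix)}{\prod_{j=1}^n(1-h_jx)^2}=\sum_{k\ge0}p_kx^k .
\end{equation}
The twist is \emph{regular} if the $M+n$ numbers $g_i,h_j$ are distinct. In that case $V$ is the orthogonal sum of the eigenspaces of $g$, which are $M$ even lines and $n$ odd planes.

\subsection{The transfer matrix}

For a chain of $L\ge1$ sites with inhomogeneities $\theta_a$, let
\[
\phi(u)=\prod_{a=1}^L(u-\theta_a),\qquad
T_0(u)=R_{0L}(u-\theta_L)\cdots R_{01}(u-\theta_1).
\]
The transfer matrix is
\begin{equation}
t(u)=\bra T_0(u)\,T_{0'}(-u-1)\ket=\str_0\, g_0\,T_0(u)\,T_0^t(-u-1).
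\end{equation}
These operators commute \cite{Skl,AACDFR}. An \emph{eigenvalue} is a polynomial $\Lambda(u)$ by which they act on a common eigenvector. The eigenvalues, counted with algebraic multiplicities, depend continuously on the $\theta_a$ and on $g$.

\begin{proposition}\label{prop:iso}
The spectrum depends on $g$ only through the $g_i$ and $h_j$, and is symmetric in the $\theta_a$. It is unchanged if any factors $R_{0a}(u-\theta_a)$ of $T_0(u)$ are replaced by $R^t_{0a}(-u-1-\theta_a)$.
\end{proposition}
\proof By continuity we may take all parameters generic. Regular twists with the same eigenvalues are conjugate under $O(M)\times Sp(N)$, which gives the first claim. By the Yang--Baxter equations, two neighbouring factors of $T_0$, of either kind, can be exchanged by a conjugation in the quantum space which does not depend on $u$. It remains to make the replacement at the first site. There it only exchanges $R_{01}(u-\theta_1)$ and $R^t_{01}(-u-1-\theta_1)$ in $t(u)$, and these commute. \finproof

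From now on we identify $g$ with the point $(g_i,h_j)\in(\CC^*)^{M+n}$. The homogeneous alternating chain of \cite{Doi,AACDFR} is obtained by making the replacement at every second site, with
\begin{equation}\label{hom}
\theta_1=\dots=\theta_L=\theta=-\frac{\delta+2}{4}.
\end{equation}
The spectral parameter of these papers is $\lambda=\mp i(u-\theta)$, the lower sign applying when the grading has been reversed.

We call the inhomogeneities \emph{non-resonant} if, for all $a$ and $b$,
\begin{equation}\label{NR}
\theta_a\ne-1,\qquad \theta_a-\theta_b\ne1,\qquad
\theta_a+\theta_b\notin\{-1,\,-1-\delta\}.
\end{equation}
They are allowed to coincide. The homogeneous chain (\ref{hom}) is non-resonant if and only if $\delta\ne0,2$. By the next formula, for $L\ge2$ these are exactly the cases where the transfer matrix is invertible at $\lambda=0$, the point from which the local Hamiltonian is derived.

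\begin{proposition}\label{prop:val}
One has
\begin{equation}\label{tL}
t(\theta_L)=(2\theta_L+2)\prod_{b<L}^{\longleftarrow}(\theta_L-\theta_b-\cP_{Lb})
\prod_{b<L}^{\longrightarrow}(-\theta_L-\theta_b-1-Q_{Lb})\;g_L .
\end{equation}
Under (\ref{NR}), no eigenvalue vanishes at any of the $\theta_a$.
\end{proposition}
\proof Let $S_0$ be the product $T_0(u)T_0^t(-u-1)$ for the first $L-1$ sites, at $u=\theta_L$. Then
\[
t(\theta_L)=\str_0\,g_0\cP_{0L}S_0\,(2\theta_L+1+Q_{0L}).
\]
Use $\cP_{0L}S_0=S_L\cP_{0L}$, $\cP Q=Q$ and $\str_0g_0\cP_{0L}=\str_0g_0Q_{0L}=g_L$. This gives (\ref{tL}), whose factors are invertible under (\ref{NR}). The other $\theta_a$ follow by symmetry. \finproof

By proposition \ref{prop:fus}(i), $t(u)=t(-u-1)=(-1)^L(\str g)\,u^{2L}+\cdots$. Under (\ref{NR}), every polynomial with these two properties can be written uniquely as
\begin{equation}\label{Lam}
\Lambda(u)=(\str g)\,\phi(u)\phi(-u-1)
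-\frac{(2u+2)\,\chi(u)\phi(-u-1)+2u\,\chi(-u-1)\phi(u)}{2u+1}
\end{equation}
with $\deg\chi<L$. Indeed, reduction modulo $\phi$ shows that $\chi\mapsto\Lambda$ is injective, and both spaces have dimension $L$. We use $\chi$ as the unknown. If $\Lambda$ is an eigenvalue, then $\chi$ is prime to $\phi$ by proposition \ref{prop:val}. We also define $c(u)$ modulo $\phi(u)$, and the numbers $c_a$, by
\begin{equation}\label{c}
c(u)\,\phi(u+1)\equiv-\chi(u)\pmod{\phi(u)},\qquad c_a=c(\theta_a).
\end{equation}

\section{Symmetry of the transfer matrix}

In this section $g$ is regular. The group $G=\{\pm1\}^M\times SL(2)^n$, acting on the eigenspaces of $g$, commutes with $t(u)$. The isotypic components of $V^{\otimes L}$ are called \emph{sectors}, and its irreducible submodules \emph{multiplets}. The sectors are labelled by the parities $\eps\in\{0,1\}^M$ and the doubled spins $s\in\ZZ_{\ge0}^n$, subject to
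\begin{equation}\label{sector}
L-|\eps|-|s|=2m,\qquad m\in\ZZ_{\ge0}.
\end{equation}
The spectrum in each sector is symmetric in the $\theta_a$, by the proof of proposition \ref{prop:iso}.

A \emph{colouring} is a sequence $\gamma=(\gamma_1,\dots,\gamma_L)$ of eigenvalues of $g$. Let $V_\gamma$ be the tensor product of the corresponding eigenspaces. Let $\cP^\gamma_{ab}$ and $Q^\gamma_{ab}$ be the diagonal blocks of $\cP_{ab}$ and $Q_{ab}$ on $V_\gamma$. They vanish if $\gamma_a\ne\gamma_b$. If $\gamma_a=\gamma_b=g_i$, both equal $1$. If $\gamma_a=\gamma_b=h_j$, then
\begin{equation}\label{PQ}
(\cP^\gamma_{ab},Q^\gamma_{ab})=(-1,0)\ \text{on the triplet},\qquad
(\cP^\gamma_{ab},Q^\gamma_{ab})=(1,-2)\ \text{on the singlet}.
\end{equation}

\begin{proposition}\label{prop:asy}
Let $\theta_a=\Theta_a/\eta$, where the $\Theta_a^2$ are distinct and non-zero, and let $\eta\to0$. In each sector the eigenvalues satisfy
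\[
c_a=-\gamma_a\big(1+\eta\,y_a+o(\eta)\big),
\]
where $\gamma$ runs over the colourings and $(y_a)$ over the joint eigenvalues, in that sector of $V_\gamma$, of
\begin{equation}\label{H}
H_a=-\sum_{b\ne a}\frac{1+\cP^\gamma_{ab}}{\Theta_a-\Theta_b}
+\sum_{b\ne a}\frac{Q^\gamma_{ab}}{\Theta_a+\Theta_b}.
\end{equation}
\end{proposition}
\proof The normalised transfer matrix is
\begin{equation}\label{norm}
\frac{t(u)}{\phi(u)\phi(-u-1)}=\str_0\,g_0
\prod_a^{\longleftarrow}\Big(1-\frac{\cP_{0a}}{u-\theta_a}\Big)
\prod_a^{\longrightarrow}\Big(1+\frac{Q_{0a}}{u+\theta_a+1}\Big).
\end{equation}
Its residues at the $\theta_a$ are commuting operators, analytic in $\eta$. At $\eta=0$ the residue at $\theta_a$ is minus the twist acting at site $a$. Up to $O(\eta^2)$, its diagonal block on $V_\gamma$ is
\[
-\gamma_a\Big(1+\frac1{2\theta_a}-\sum_{b\ne a}\frac{\cP^\gamma_{ab}}{\theta_a-\theta_b}
+\sum_{b\ne a}\frac{Q^\gamma_{ab}}{\theta_a+\theta_b}\Big).
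\]
By (\ref{Lam}) and (\ref{c}), the eigenvalue of this residue is
\[
c_a\,\frac{2\theta_a+2}{2\theta_a+1}\prod_{b\ne a}\frac{\theta_a-\theta_b+1}{\theta_a-\theta_b}.
\]
First order perturbation theory gives the result. \finproof

\begin{proposition}\label{prop:simple}
For regular $g$ and generic inhomogeneities, each generalised eigenspace of the transfer matrix is a single multiplet.
\end{proposition}
\proof Let $\Theta_a/\Theta_{a-1}\to\infty$ for all $a$. Then
\[
\Theta_aH_a\to-(a-1)+\sum_{b<a}(Q^\gamma_{ab}-\cP^\gamma_{ab}).
\]
For two sites of the same odd colour, $Q^\gamma_{ab}-\cP^\gamma_{ab}=\vec\sigma_a\cdot\vec\sigma_b$ by (\ref{PQ}). The limiting operators therefore measure the successive intermediate spins in each odd colour, and their joint eigenspaces in $V_\gamma$ are irreducible. Hence, for some and thus for generic $\theta_a$, the number of distinct eigenvalues is at least the length of the $G$-module $V^{\otimes L}$. Since the generalised eigenspaces are $G$-modules, each is irreducible. \finproof

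\section{Spectrum of the transfer matrix}

\subsection{The functional equation}

Assume (\ref{NR}). Starting from $\chi_0=\phi$ and $\chi_1=\chi$, define polynomials $\chi_k$ of degree less than $L$ by
\begin{equation}\label{chik}
\phi(u+1)\,\chi_{k+1}(u)\equiv\chi(u)\,\chi_k(u+1)\pmod{\phi(u)} .
\end{equation}
Then put
\begin{equation}\label{dk}
d_k(u)=\sum_{i+j+l=k}\chi_i(-u-k)\;p_j\,(2u+2l+j)\;\chi_l(u).
\end{equation}
In particular $d_1(u)=-(2u+1)\Lambda(u)$.

\begin{theorem}\label{th:main}
Let the twist be arbitrary and the inhomogeneities non-resonant. The polynomial (\ref{Lam}) is an eigenvalue of $t(u)$ if and only if $\chi$ is prime to $\phi$ and there are polynomials $q_j,\tilde q_j$ such that, for all sufficiently large $k$,
\begin{equation}\label{FE}
d_k(u)=\sum_{j=1}^n h_j^k\,\big(q_j(u)\,\tilde q_j(-u-k)-\tilde q_j(u)\,q_j(-u-k)\big).
\end{equation}
\end{theorem}

\paragraph{Remark:}
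For the orthogonal chains the right hand side is zero. Suppose moreover that $\theta_a+\theta_b+k\ne0$ for all $k>M+1$, as is the case for (\ref{hom}). Then (\ref{FE}) reduces to the single identity $d_{M+1}(u)=0$, which amounts to $L$ equations on the $L$ coefficients of $\chi$. It is necessary by (\ref{tail}) below. It is sufficient because, by (\ref{drec}), $d_{k-1}=0$ makes $d_k$ divisible by $(2u+k)\phi(u)\phi(-u-k)$, while $\deg d_k\le2L$ for $k>M$.

\subsection{Bethe Ansatz equations}

Let $g$ be regular and fix a sector $(\eps,s)$, with $m$ as in (\ref{sector}). Take distinct non-zero numbers $z_1,\dots,z_m$, different from the $1/g_i$ and $1/h_j$. Put
\begin{equation}\label{w}
w(x)=\prod_i(1-g_ix)^{\eps_i}\prod_j(1-h_jx)^{s_j}\prod_k\Big(1-\frac{x}{z_k}\Big),
\qquad w_k(x)=\frac{w(x)}{1-x/z_k}.
\end{equation}
Let $\psi_1,\dots,\psi_r$, with $r=\deg w$, be the functions
\begin{equation}\label{psi}
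\begin{array}{ll}
g_i^{-u}\,(u+\alpha_i), & \eps_i=1,\\[1mm]
h_j^{-u}\,(u^l+\beta_{jl}), & 1\le l\le s_j,\\[1mm]
z_k^{u}\,(u^2+e_ku+\zeta_k), & 1\le k\le m,
\end{array}
\end{equation}
where
\begin{equation}\label{ek}
e_k=-1+z_k\Big(\frac{p'(z_k)}{p(z_k)}-2\,\frac{w_k'(z_k)}{w_k(z_k)}\Big).
\end{equation}
There are $L$ unknowns $\alpha_i,\beta_{jl},z_k,\zeta_k$. Consider the Casoratians
\begin{equation}\label{Delta}
\Delta_k(u)=\det\big(\psi_i(u+l)\big)_{1\le i\le r,\ \ 0\le l\le r,\ l\ne k}.
\end{equation}
Each is an exponential times a polynomial. The Bethe equations state that
\begin{equation}\label{BAE}
\text{the polynomial factor of }\Delta_0(u)\text{ is proportional to }\phi(u).
\end{equation}

\begin{theorem}\label{th:bae}
Let $g$ be regular and $(M|N)\ne(0|2)$.
\begin{itemize}
\item[(i)] For any inhomogeneities, each solution of (\ref{BAE}) gives an eigenvalue (\ref{Lam}) in the sector $(\eps,s)$, with
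\begin{equation}\label{chiD}
\frac{\chi(u)}{\phi(u)}=-\frac{\Delta_1(u)}{\Delta_0(u)}-w'(0).
\end{equation}
\item[(ii)] For generic inhomogeneities, the solutions, taken up to permutation of the pairs $(z_k,\zeta_k)$, are in bijection with the multiplets of this sector.
\end{itemize}
\end{theorem}

As an illustration take $L=2$ and $\eps=s=0$. Then (\ref{BAE}) fixes $\zeta_1$ and leaves
\[
\sum_{i=1}^M\frac{g_iz_1}{1-g_iz_1}-2\sum_{j=1}^n\frac{h_jz_1}{1-h_jz_1}=\theta_1+\theta_2+1 .
\]
This has generically $M+n$ solutions, which is the number of $G$-invariants in $V\otimes V$.

\subsection{Comparison with the analytical Bethe Ansatz}

\begin{proposition}
Consider the homogeneous chain with $g=1$, and with $V=\CC^{M|0}$, $M\ge3$, or $V=\CC^{0|N}$, $N\ge4$. Let $\Lambda^0$ be the pseudo-vacuum eigenvalue. Every $L$-th root of unity is a value of $\Lambda(\theta)/\Lambda^0(\theta)$ for some eigenvalue $\Lambda$.
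\end{proposition}
\proof The pseudo-vacuum is $v^{\otimes L}$ with $v$ isotropic. Choose $v'$ orthogonal to $v$ and not proportional to it. All $Q_{ab}$ vanish on $v^{\otimes L}$ and on the $L$ vectors obtained by replacing one $v$ by $v'$. By (\ref{tL}), $t(\theta)/\Lambda^0(\theta)$ permutes these $L$ vectors cyclically. \finproof

In \cite[section 4.2]{AACDFR} the Bethe roots occur in opposite pairs, and the first dressing function obeys $A_0(\lambda)A_0(-\lambda)=1$. When the dressing functions are regular at $\lambda=0$, the above ratio equals $A_0(0)=\pm1$. These dressing functions therefore miss part of the spectrum as soon as the chain has four sites.

\section{Differential operators and lattices}

\subsection{The operators $A$ and $D$}

Let $\partial=x\,d/dx$, and let $^*$ be the anti-automorphism of differential operators with $x^*=x$ and $\partial^*=-\partial$. An operator $A=\partial^r+\alpha(x)\partial^{r-1}+\cdots$ is called \emph{admissible} if its coefficients are rational and regular at $0$ and $\infty$, and if all its solutions are holomorphic near every point of $\CC^*$. Its Wronskian is then a power of $x$ times a polynomial, non-zero at $0$, of degree
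\begin{equation}\label{ell}
\ell(A)=\alpha(0)-\alpha(\infty).
\end{equation}

Let $\cC$ be the set of pairs $(\phi,\chi)$ where $\phi$ is monic of degree $L$ with non-resonant roots, $\deg\chi<L$, and $\chi$ is prime to $\phi$. It is Zariski open in $\CC^{2L}$. To such a pair we attach the space $U$ spanned by
\[
\frac1{2\pi i}\oint u^j\,x^u\,\big(1+c(u)x\big)\,\frac{du}{\phi(u)},\qquad 0\le j<L,
\]
where the contour encloses the roots of $\phi$. For distinct roots, $U$ is spanned by the $x^{\theta_a}(1+c_ax)$, and the Wronskian of the above basis with respect to $\partial$ is $\pm x^{\theta_1+\dots+\theta_L}W(x)$, where
\begin{equation}\label{W}
W(x)=\sum_{S\subset\{1,\dots,L\}}\ \prod_{a\in S}\Big(c_ax\prod_{b\notin S}\frac{\theta_a-\theta_b+1}{\theta_a-\theta_b}\Big).
\end{equation}
By continuity, on all of $\cC$ the polynomial $W$ has $W(0)=1$ and leading term $c_1\cdots c_L\,x^L\ne0$.

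The monic operator $A$ with kernel $U$ is therefore admissible, of order $L$, with $\ell(A)=L$. Expand $AU=0$ in powers of $x$. One finds the recursion (\ref{chik}), so that $A=\sum_kx^k\chi_k(\partial)$. Formula (\ref{dk}) now reads
\begin{equation}\label{D}
D:=A^*(p\partial+\partial p)A=\sum_{k\ge0}x^kd_k(\partial).
\end{equation}
From $D^*=-D$ and $DU=0$ we get
\begin{equation}\label{drec}
d_k(-u-k)=-d_k(u),\qquad d_k(u)+c(u)\,d_{k-1}(u+1)\equiv0\pmod{\phi(u)} .
\end{equation}
Moreover $d_k(u)=(-1)^L\,2p_k\,u^{2L+1}+\cdots$.

\subsection{Polar forms}

For $y\in\CC^*$ let $\cO_y$ be the space of holomorphic germs at $y$. The \emph{polar form} of $D$ is
\[
b_y(f_1,f_2)=\res_{x=y}\,f_1\,Df_2\,\frac{dx}{x},\qquad f_1,f_2\in\cO_y .
\]
It is skew and of finite rank, and it vanishes if and only if $D$ has no pole at $y$. Let $n_y$ be the number of indices $j$ with $h_j=1/y$.

\begin{proposition}\label{prop:rank}
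Equation (\ref{FE}) holds if and only if $\rank b_y\le2n_y$ for all $y\in\CC^*$. The set $\cX\subset\cC\times(\CC^*)^{M+n}$ defined by this condition is closed and algebraic.
\end{proposition}
\proof One has $b_y(x^v,x^u)=y^{u+v}\Phi_y(u,v)$, where $\Phi_y$ is a skew polynomial whose matrix of coefficients has the same rank as $b_y$. The coefficients of $D$ are $O(x^\delta)$ at infinity. The residue theorem for $x^{-u-k}(Dx^u)\,dx/x$ thus gives
\begin{equation}\label{tail}
d_k(u)=-\sum_y y^{-k}\,\Phi_y(u,-u-k),\qquad k>\delta,\quad k\ge0 .
\end{equation}
Such an expansion in $k$ is unique. A skew polynomial has rank at most $2l$ if and only if it is a sum of $l$ terms $q(u)\tilde q(v)-\tilde q(u)q(v)$. This proves the equivalence.

The set $\cX$ is clearly constructible. The sum of the ranks of the $b_y$ in a small disc is the rank of the form $\oint f_1Df_2\,dx/x$ on functions holomorphic in the disc. This rank is lower semicontinuous in the parameters, so $\cX$ is closed. \finproof

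We write $\cX(g)\subset\cC$ for the fibre of $\cX$ over $g$.

\subsection{Lattices and Casoratians}

Let $\xi=x-y$ and let $\nu$ be a partition. A \emph{lattice of type $\nu$} at $y$ is a vector space $\cL$ of meromorphic germs which contains $\xi^l\cO_y$ for large $l$, and whose non-zero elements have exactly the orders $i-1-\nu_i$, $i\ge1$. The lattices of type $\nu$ form a Schubert cell $\CC^{|\nu|}$ in the Grassmannian of $\xi^{-l}\cO_y/\xi^l\cO_y$. Its coordinates are the free coefficients of the reduced echelon basis. Its closure contains the cells of all partitions $\mu\subset\nu$.

Let $o_1<\dots<o_L$ be the orders at $y$ of the elements of $U$. Then $A\xi^l$ starts with a non-zero constant times $\prod_i(l-o_i)\,\xi^{l-L}$. Hence $\cL_y=A\cO_y$ has the orders $l-L$, where $l\ge0$ is not one of the $o_i$. It contains $\xi^l\cO_y$ for large $l$, by variation of constants. So $\cL_y$ is a lattice, and its type $\nu_y$ satisfies
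\[
|\nu_y|=\sum_i(o_i-i+1)=\ord_yW,\qquad \sum_y|\nu_y|=L .
\]

Integration by parts gives $b_y(f_1,f_2)=\omega_y(Af_1,Af_2)$, with
\begin{equation}\label{omega}
\omega_y(F_1,F_2)=\res_{x=y}\,p\,(F_1F_2'-F_1'F_2)\,dx .
\end{equation}
Thus $\rank b_y$ is the rank of $\omega_y$ on $\cL_y$. If $F_1,F_2$ have distinct orders $l_1,l_2$, then
\begin{equation}\label{tri}
\begin{array}{ll}
\omega_y(F_1,F_2)=0&\text{if}\quad l_1+l_2>-\ord_yp,\\
\omega_y(F_1,F_2)\ne0&\text{if}\quad l_1+l_2=-\ord_yp .
\end{array}
\end{equation}

Now take any collection of lattices $\cL_y$, equal to $\cO_y$ for all but finitely many $y$. Let $w$ be a polynomial of degree $r$, with $w(0)=1$ and $w\cL_y\subset\cO_y$ for all $y$. The functionals on $\cO_y$ which vanish on $w\cL_y$ form a space of dimension $\ord_yw$. Applying bases of these spaces to $x^u$, we obtain $r$ functions $\psi_i(u)$, each of the form $y^u$ times a polynomial. Define $\Delta_k$ by (\ref{Delta}).

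\begin{proposition}\label{prop:cas}
The polynomial factor of $\Delta_0$ has degree $\sum_y|\nu_y|$. If the lattices come from $(\phi,\chi)\in\cC$, then (\ref{BAE}) and (\ref{chiD}) hold. In particular the lattices determine $(\phi,\chi)$.
\end{proposition}
\proof The polynomials attached to $y$ can be chosen with distinct degrees, equal to the non-negative orders missing from $w\cL_y$. These degrees add up to $|\nu_y|+\binom{\ord_yw}2$. The first claim is then the usual formula for the degree of a Casoratian of quasi-polynomials.

The operator $wA$ preserves every $\cO_y$, so its coefficients have no pole in $\CC^*$. Their growth at infinity gives
\[
wA=\sum_{k=0}^rx^k\pi_k(\partial),\qquad \pi_0=\phi,\qquad \pi_1=\chi+w'(0)\phi .
\]
Applying the functionals to $wA\,x^u$ yields $\sum_k\pi_k(u)\psi_i(u+k)=0$. Cramer's rule gives $\pi_1/\pi_0=-\Delta_1/\Delta_0$, which is (\ref{chiD}). As $\chi$ is prime to $\phi$, the polynomial factor of $\Delta_0$ is divisible by $\phi$. Both have degree $L$. \finproof

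\subsection{An upper bound on the dimension}

At a point $z$ where $p$ is finite and non-zero, a lattice of type $(1,1)$ is spanned by $\xi^{-1}+\tau\xi$, $1+\tau'\xi$ and $\xi^2\cO_z$. By (\ref{omega}) it is isotropic if and only if
\begin{equation}\label{pair}
\tau'=-\frac{p'(z)}{2p(z)} .
\end{equation}

For regular $g$, fix $\eps\in\{0,1\}^M$, partitions $\nu^{(1)},\dots,\nu^{(n)}$ and $m\ge0$ such that $|\eps|+\sum_j|\nu^{(j)}|+2m=L$. The associated \emph{full family} consists of the collections of lattices which are
\begin{itemize}
\item of type $(\eps_i)$ at $1/g_i$ and of type $\nu^{(j)}$ at $1/h_j$,
\item isotropic of type $(1,1)$ at $m$ other distinct points, which are free to move,
\item equal to $\cO_y$ elsewhere.
\end{itemize}
It is an irreducible variety of dimension $L$.

Let $\cY(g)\subset\cC$ be the closed set where $b_y=0$ for all $y\notin\{1/h_j\}$. It contains $\cX(g)$.

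\begin{proposition}\label{prop:strata}
\begin{itemize}
\item[(i)] For every $g$, $\dim\cY(g)\le L$.
\item[(ii)] Let $g$ be regular and let $Z$ be a component of $\cY(g)$ of dimension $L$. The lattices of the generic points of $Z$ are dense in a full family, and this family determines $Z$.
\item[(iii)] Such a $Z$ lies in $\cX(g)$ if and only if every $\nu^{(j)}$ has at most one row.
\end{itemize}
\end{proposition}
\proof Stratify $\cY(g)$ by the types of the lattices. By proposition \ref{prop:cas}, each stratum injects into the corresponding variety of collections of lattices. It is therefore enough to count parameters. Each of the fixed points $1/g_i$, $1/h_j$ contributes at most $|\nu_y|$.

At any other point, let $\cL$ be isotropic of type $\nu\ne\emptyset$. Let $F$ be its echelon basis vector of order $-\nu_1$. By (\ref{tri}), $\nu_1$ is not an order of $\cL$. So $\cL$ has at least $\nu_1+1$ orders smaller than $\nu_1$. For each echelon vector $\tilde F\ne F$ of such an order, $\omega_y(F,\tilde F)=0$ determines the coefficient of $\xi^{\nu_1}$ in $\tilde F$. These are at least $\nu_1$ independent equations. Including its position, the point thus contributes at most $|\nu|-\nu_1+1\le|\nu|$ parameters. This proves (i). Equality requires $\nu_1=1$, with $1$ not an order, that is $\nu=(1,1)$.

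Let $g$ be regular. At $1/g_i$ the function $p$ has a simple zero. Lattices of type $(1,1)$ or $(2)$ have two orders adding up to $-1$, so by (\ref{tri}) none is isotropic. If $|\nu|\ge2$, the closure of the cell of $\nu$ contains one of these two cells. Its isotropic lattices then form a proper closed subset. A stratum of dimension $L$ is therefore dense in a full family. By injectivity it has only one component of that dimension. This proves (ii).

At $y=1/h_j$ the function $p$ has a double pole. If $\nu$ has at most one row, $\cL$ contains the isotropic hyperplane $\xi\cO_y$, so the rank is at most $2$. A lattice of type $(1,1)$ has the orders $-1,0,2,3$, and rank at least $4$ by (\ref{tri}). By semicontinuity the same holds generically for every $\nu\supset(1,1)$. This proves (iii). \finproof

\section{Deformation of the solutions}

We now show that no solution is confined to special values of the parameters, by counting the equations which define $\cX$ locally.

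We consider holomorphic families of admissible operators over a reduced analytic germ, whose poles stay in a compact subset of $\CC^*$. In such a family $\ell(A)$ is constant, by (\ref{ell}). Let $\Omega$ be a Jordan domain with closure in $\CC^*$ which contains the poles. A basis of solutions, normalised at a boundary point of $\Omega$, depends holomorphically on the parameters along the boundary. By Cauchy's formula it also does so inside $\Omega$.

\subsection{The polynomial case}

\begin{proposition}\label{prop:count}
Consider a holomorphic family of admissible operators $A$ of order $r$, and of polynomials $p$ of degree at most $M$. The set where $D=A^*(p\partial+\partial p)A$ has no pole in $\CC^*$ is the zero set of $\ell(A)$ holomorphic functions.
\end{proposition}
\proof Write $A=a_0(\partial)+O(x)$ and $D=\sum_kx^kd_k(\partial)$. Choose $K>M$ so large that, for all $k\ge K$ and all parameters in the germ, the polynomials $a_0(u)$, $a_0(-u-k)$ and $2u+k$ are pairwise coprime. Split $D=D_{<K}+D_{\ge K}$ according to the powers of $x$. Let $E$ be the remainder of the right division of $D_{<K}$ by $A$. We claim that $D$ has no pole in $\CC^*$ if and only if $E$ has none.

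If $D$ has no pole, its coefficients are polynomials of degree at most $M$. Then $D_{<K}=D$ and $E=0$.

Conversely, the coefficients of $E$ are $O(x^{K-1})$ at infinity. They are $O(x^K)$ at $0$, because $-E$ is also the remainder of $D_{\ge K}$. If they have no pole, then $E=0$, and $D_{\ge K}$ is right divisible by $A$. Suppose $D_{\ge K}\ne0$, with lowest term $x^kd_k(\partial)$. Then $a_0(u)$ divides $d_k(u)$. Since $d_k(-u-k)=-d_k(u)$, so do $a_0(-u-k)$ and $2u+k$. But $\deg d_k\le2r$ for $k>M$, a contradiction. Hence $D=D_{<K}$, and the claim is proved.

Let $f_1,\dots,f_r$ be a basis of solutions of $A$, and let ${\cal W}=(\partial^{i-1}f_j)$ be the Wronskian matrix. As $Ef_j=D_{<K}f_j$, the coefficients of $E$ are obtained by applying ${\cal W}^{-1}$ to the vector $(D_{<K}f_j)$. Let $\cal H$ be the Banach space of bounded holomorphic functions on $\Omega$. Then $E$ has no pole if and only if this vector lies in ${\cal W}{\cal H}^r$. The map $\cal W$ is injective on ${\cal H}^r$, and its cokernel has dimension $\ell(A)$, the number of zeros of $\det{\cal W}$. A complement of its image at the base point remains a complement nearby. The components of $(D_{<K}f_j)$ along this complement are the required functions. \finproof

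\subsection{Removing a double pole of $p$}\label{sect:red}

Every functional of finite order on $\cO_y$ has the form $\lambda_q(f)=(q(\partial)f)(y)$ for a unique polynomial $q$.

\begin{proposition}\label{prop:red}
Let $A$ be admissible of order $r$, and let $y=1/h$. Let $q$ be monic of degree $d$, such that $\lambda_q$ vanishes on $\ker A$. Put
\[
B=q(\partial+1)-hx\,q(\partial),\qquad \tilde A=(1-hx)^{-1}AB,\qquad \tilde p=(1-hx)^2p .
\]
Then $\tilde A$ is admissible, with $\ell(\tilde A)=\ell(A)+d-r$. Let $\tilde D$ be built from $\tilde A$ and $\tilde p$ as in (\ref{D}). Its polar form at $y$ has the rank of $b_y$ restricted to $\ker\lambda_q$. At all other points the ranks are unchanged.
\end{proposition}
\proof We use the index theorem \cite{Mal}: an operator of order $d$ with holomorphic coefficients, whose leading coefficient vanishes to order $l$ at $y$, has index $d-l$ on $\cO_y$. The leading coefficient of $B$ is $1-hx$, so $B$ has index $d-1$. The identity
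\[
q(\partial)B=(1-hx)\,q(\partial)\,q(\partial+1)
\]
shows that $B\cO_y\subset\ker\lambda_q$. Since $\dim\ker B\le d$, the image of $B$ is exactly $\ker\lambda_q$, and all solutions of $B$ are holomorphic at $y$. At the other points of $\CC^*$ the operator $B$ is non-singular, hence surjective.

Therefore $\ker\tilde A=B^{-1}(\ker A)$ consists of holomorphic functions, and $\tilde A$ is admissible. Let $A_0(\partial)$ and $A_\infty(\partial)$ be the values of $A$ at $0$ and $\infty$. Those of $\tilde A$ are $A_0(\partial)q(\partial+1)$ and $A_\infty(\partial+1)q(\partial)$, and (\ref{ell}) gives $\ell(\tilde A)$. Finally $\tilde D=B^*DB$, so its polar forms are the pull-backs by $B$ of those of $D$. \finproof

\subsection{A lower bound on the dimension}

\begin{proposition}\label{prop:dim}
The variety $\cX$ has dimension at least $L+M+n$ at each of its points.
\end{proposition}
\proof Fix a point of $\cX$. Starting from $A^{(0)}=A$, we apply proposition \ref{prop:red} successively at $1/h_1,\dots,1/h_n$. Let $A^{(j)}$, of order $r_j$, be the operator obtained after $j$ steps. Let $n_y^{(j)}$ be the number of $i>j$ with $h_i=1/y$. We arrange that after $j$ steps the polar form at every $y$ has rank at most $2n_y^{(j)}$. This holds for $j=0$.

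At step $j$ put $y=1/h_j$ and let $b$ be the current polar form at $y$. Call $q\ne0$ \emph{allowed} if $\lambda_q$ vanishes on $\ker A^{(j-1)}$ and $b$ has rank at most $2n_y^{(j)}$ on $\ker\lambda_q$. Restriction to $\ker\lambda_q$ lowers the rank of $b$ by $2$ if $\lambda_q$ is of the form $b(f,\cdot)$, and preserves it otherwise. Functionals of the form $b(f,\cdot)$ vanish on $\ker A^{(j-1)}$. There are two cases.
\begin{itemize}
\item If $\rank b\le2n_y^{(j)}$, the allowed $\lambda_q$ are all the non-zero functionals which vanish on $\ker A^{(j-1)}$.
\item If $\rank b=2n_y^{(j)}+2$, they are the non-zero functionals $b(f,\cdot)$.
\end{itemize}
In both cases the allowed polynomials, together with $0$, form a non-zero vector space. We choose its unique monic element $q^{(j)}$ of least degree, say $m_j$. After $n$ steps $p$ has become $\prod_i(1-g_ix)$, and there are no poles left. Moreover
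\[
\ell(A^{(n)})=L+\sum_{j=1}^n(m_j-r_{j-1}).
\]

Now let $(\phi,\chi,g)$ vary freely, together with monic polynomials $q^{(j)}$ of degrees $m_j$. For $j=1,\dots,n$ in turn, impose that $\lambda_{q^{(j)}}$ vanishes on $\ker A^{(j-1)}$. This is a set of $r_{j-1}$ holomorphic equations, on whose zero set $A^{(j)}$ is a holomorphic admissible family. Then impose the $\ell(A^{(n)})$ equations of proposition \ref{prop:count}. The resulting germ $\cal Z$ has dimension at least
\[
2L+M+n+\sum_jm_j-\sum_jr_{j-1}-\ell(A^{(n)})=L+M+n .
\]

Undoing step $j$ raises the rank by at most $2$, and only at $1/h_j$. Hence at every point of $\cal Z$ all the $q^{(j)}$ are allowed, and $(\phi,\chi,g)$ lies in $\cX$. By the uniqueness of the $q^{(j)}$, the fibre of ${\cal Z}\to\cX$ over the chosen point is a single point. The map is therefore finite near this point, and preserves dimension. \finproof

\section{Completeness}

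Let $\Sigma\subset\cC\times(\CC^*)^{M+n}$ be the set of $(\phi,\chi,g)$ for which (\ref{Lam}) is an eigenvalue. It is closed and algebraic, and theorem \ref{th:main} states that $\Sigma=\cX$.

The fibre $\Sigma(g)$ is finite over the set of non-resonant $\phi$. By continuity of the spectrum, each of its components has dimension $L$ and projects onto that set. For regular $g$, the same holds for the spectrum $\Sigma_{\eps,s}(g)$ of each sector.

\subsection{Every eigenvalue is a solution}

\begin{proposition}\label{prop:nec}
One has $\Sigma\subset\cX$.
\end{proposition}
\proof As $\cX$ is closed, we may take $g$ regular.

We first show that $\Sigma(g)\subset\cY(g)$. We may suppose the $\theta_a$ distinct, with $\theta_a+\theta_b\notin\ZZ$ for all $a,b$. Let $t_k$ be the fused transfer matrices of the appendix. We claim that $(-1)^k(2u+k)t_k(u)$ acts by $d_k(u)$ on an eigenvector of $t(u)$. This is true for $k=0,1$. Both expressions are $2u+k$ times a polynomial of degree at most $L$ in $(u+k/2)^2$, with the same coefficient in degree $L$. So it is enough to compare them at $\theta_1,\dots,\theta_L$. By (\ref{drec}),
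\[
d_0(\theta_a+1)\,d_k(\theta_a)=d_1(\theta_a)\,d_{k-1}(\theta_a+1).
\]
This is the same recursion as (\ref{fus}), and the claim follows by induction. By proposition \ref{prop:fus}(iii), $D$ has poles only at the $1/h_j$.

Let $Z$ be a component of $\Sigma(g)$. By proposition \ref{prop:strata} it corresponds to a full family, and we must show that each $\nu^{(j)}$ has at most one row. Suppose that $\nu^{(j)}\supset(1,1)$, and write $h=h_j$.

Consider a chain of two sites, with any distinct non-resonant $\theta_1,\theta_2$, and the pair $(\phi,\chi)$ defined by
\begin{equation}\label{two}
c_1=-h\,\frac{\theta_1-\theta_2-1}{\theta_1-\theta_2+1},\qquad
c_2=-h\,\frac{\theta_1-\theta_2+1}{\theta_1-\theta_2-1}.
\end{equation}
By (\ref{W}), $W=(1-hx)^2$. The elements of $U$ do not all vanish at $1/h$, so their orders there are $0$ and $3$. The only non-trivial lattice is thus of type $(1,1)$, at $1/h$.

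This collection of lattices is a limit of collections coming from $Z$. At the fixed points this follows from the closure relations of Schubert cells. At a moving point, the lattice (\ref{pair}) tends to $\cO_z$ as $\tau\to\infty$. Apply proposition \ref{prop:cas} along such a sequence, with $w$ the polynomial $W$ of the chain of length $L$, and to its limit, with the limiting $w$. The functions $\psi_i$ can be chosen convergent. Hence $L-2$ inhomogeneities tend to infinity, the other two tend to $\theta_1,\theta_2$, and $\chi/\phi$ tends to its two-site value. In (\ref{norm}), the factors of the sites sent to infinity tend to $1$. It follows that (\ref{two}) is an eigenvalue of the two-site chain.

Now put $\theta_a=\Theta_a/\eta$ in (\ref{two}). By proposition \ref{prop:asy}, $-2/(\Theta_1-\Theta_2)$ must be an eigenvalue of $H_1$ for the colouring $(h,h)$. But by (\ref{PQ}) and (\ref{H}) these eigenvalues are
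\[
0\qquad\text{and}\qquad-\frac2{\Theta_1-\Theta_2}-\frac2{\Theta_1+\Theta_2}.
\]
This contradiction ends the proof. \finproof

\subsection{Every solution is an eigenvalue}

\begin{proposition}\label{prop:comp}
For regular $g$, each $\Sigma_{\eps,s}(g)$ is irreducible, and these are all the components of dimension $L$ of $\cX(g)$.
\end{proposition}
\proof By proposition \ref{prop:strata}, the components of dimension $L$ of $\cX(g)$ are distinguished by their full families, which have $\nu^{(j)}=(s_j)$. The labels $(\eps,s)$ of these families satisfy (\ref{sector}). So there are at most as many such components as sectors. Each sector provides at least one, by proposition \ref{prop:nec}. Two sectors cannot share a component, because their spectra are disjoint for generic $\phi$ by proposition \ref{prop:simple}. \finproof

\noindent\textit{Proof of theorem \ref{th:main}}: It remains to show that $\cX\subset\Sigma$. All fibres $\cX(g)$ have dimension at most $L$. The part of $\cX$ lying over non-regular twists therefore has dimension less than $L+M+n$. By proposition \ref{prop:dim} it is nowhere dense in $\cX$.

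For regular $g$, proposition \ref{prop:dim} shows that $\cX(g)$ has dimension at least $L$ at each point. Hence $\cX(g)=\Sigma(g)$ by proposition \ref{prop:comp}. Thus $\Sigma$ contains a dense subset of $\cX$, and $\Sigma$ is closed. \finproof

\noindent\textit{Proof of theorem \ref{th:bae}}: Let $(\eps',s')$ label the full family of $\Sigma_{\eps,s}(g)$. By proposition \ref{prop:comp}, $(\eps,s)\mapsto(\eps',s')$ is a permutation of the sectors. We first show that it is the identity.

On $\Sigma_{\eps,s}(g)$, the polynomial $W$ is $\prod_i(1-g_ix)^{\eps'_i}\prod_j(1-h_jx)^{s'_j}$ times a square. In the limit of proposition \ref{prop:asy}, (\ref{W}) gives $W\to\prod_a(1-\gamma_ax)$. Here $\gamma$ can be any colouring such that $V_\gamma$ meets the sector. Counting the sites of colour $g_i$ modulo $2$ gives $\eps'=\eps$. If $n\ge1$ there is a second colour, since $(M|N)\ne(0|2)$. For each $j$ we can then choose $\gamma$ with exactly $s_j$ sites of colour $h_j$, so that $s_j'\le s_j$. A permutation of a finite set with this property is the identity.

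Next apply proposition \ref{prop:cas} to the full family $(\eps,s)$, with $w$ as in (\ref{w}). At $1/g_i$ and $1/h_j$, the orders missing from $w\cL_y$ are $1,\dots,\eps_i$ and $1,\dots,s_j$ respectively. This gives the first two lines of (\ref{psi}). At $z_k$, the lattice $w_k\cL_{z_k}$ is isotropic for the form (\ref{omega}) with $p/w_k^2$ in place of $p$. It is therefore given by (\ref{pair}) with this replacement. The annihilator of $\xi w_k\cL_{z_k}$ is spanned by
\[
f\mapsto\tfrac12f''(z_k)-\tau'f'(z_k)-\tau f(z_k).
\]
Its value on $x^u$ is proportional to the third line of (\ref{psi}), with $e_k=-1-2\tau'z_k$. This is (\ref{ek}).

The unknowns of (\ref{psi}) are thus coordinates on the full family, up to permutation of the pairs $(z_k,\zeta_k)$. The polynomials $\phi$ and $\chi$ defined by (\ref{BAE}) and (\ref{chiD}) are continuous on the family. On a dense subset they give eigenvalues in the sector $(\eps,s)$, and (i) follows by continuity. Outside subsets of dimension less than $L$, which a generic $\phi$ avoids, the family is in bijection with $\Sigma_{\eps,s}(g)$. Together with proposition \ref{prop:simple}, this gives (ii). \finproof

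\appendix
\section{Fusion}

We use the fusion procedure of \cite{KRS}; for twisted Yangians see \cite{MNO,NO}. Only relations in the symmetric group are needed, so the grading plays no role.

Take auxiliary spaces $i\in I=\{1,\dots,k\}$ and $i'\in I'$. The symbols $\bra$ and $\ket$ now denote products of $k$ copies, pairing $i$ with $i'$. The index $a$ always refers to a site. Let $\cA_I$ be the antisymmetriser, so that $\cA_I\ket=\cA_{I'}\ket$, and similarly for $\bra$. Put
\begin{equation}
T_I(u)=\prod_a^{\longleftarrow}\Big(u-\theta_a-\sum_{i\in I}\cP_{ia}\Big),\qquad
t_k(u)=\bra\,T_I(u)\,T_{I'}(-u-k)\,\cA_I\ket .
\end{equation}
Then $t_0(u)=\phi(u)\phi(-u)$ and $t_1(u)=t(u)$.

The basic identity is
\begin{equation}\label{basic}
R_{1a}(v)R_{2a}(v+1)\cdots R_{ka}(v+k-1)\,\cA_I
=(v+1)\cdots(v+k-1)\Big(v-\sum_{i\in I}\cP_{ia}\Big)\cA_I .
\end{equation}
It also holds with all factors written in the opposite order. With $J=\{2,\dots,k\}$ and $k\ge2$, it implies
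\begin{align}
T_1(u)\,T_J(u+1)\,\cA_I&=\phi(u+1)\,T_I(u)\,\cA_I,\label{F1}\\
\cA_I\,T_1(u+k-1)\,T_J(u)&=\phi(u+k-1)\,\cA_I\,T_I(u).\label{F2}
\end{align}

\begin{proposition}\label{prop:fus}
\begin{itemize}
\item[(i)] $t_k(u)=t_k(-u-k)=(-1)^{L+k}p_k\,u^{2L}+\cdots$.
\item[(ii)] At $u=\theta_a$ one has
\begin{equation}\label{fus}
(2u+1)(2u+k+1)\,t(u)\,t_{k-1}(u+1)=(2u+2)(2u+k)\,t_0(u+1)\,t_k(u).
\end{equation}
\item[(iii)] For regular $g$, the series $\sum_k(-x)^k(2u+k)\,t_k(u)$ is a rational function of $x$ whose finite poles are among the $1/h_j$.
\end{itemize}
\end{proposition}
\proof (i) The leading coefficient is $(-1)^L$ times the supertrace of $g$ on $\Lambda^kV$, which is $(-1)^kp_k$.

Put ${\sf a}=\cA_I\cA_{I'}$ and ${\sf b}=\prod_i(1+\cP_{ii'})/2$. These are the column and row projectors of the Young diagram with two columns of length $k$, and ${\sf b}$ fixes $\bra$ and $\ket$. On the image of ${\sf a}$, the products $T_I(u)T_{I'}(v)$ and $T_{I'}(v)T_I(u)$ are intertwined by a fused $R$ matrix ${\sf r}={\sf ara}$. It belongs to the group algebra of $S_{2k}$, and can be normalised to tend to ${\sf a}$ as $u-v\to\infty$. By the standard property of Young symmetrisers, ${\sf rb}=\mu\,{\sf ab}$ and ${\sf br}=\mu'\,{\sf ba}$ with scalars $\mu,\mu'$. They are equal because ${\sf bab}\ne0$, and they are generically non-zero. So the two products have the same matrix element between $\bra{\sf a}$ and ${\sf a}\ket$. Exchanging $I$ with $I'$ and taking $v=-u-k$ gives the symmetry.

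(ii) The case $k=1$ is trivial. For $k\ge2$,
\[
t(u)\,t_{k-1}(u+1)=\bra\,T_1(u)\,T_{1'}(-u-1)\,T_J(u+1)\,T_{J'}(-u-k)\,\cA_J\ket .
\]
Let $\Pi=\sum_{j\in J}\cP_{1'j}$. On the image of $\cA_J$ it obeys $(\Pi-1)(\Pi+k-1)=0$. By (\ref{basic}), the two middle factors are exchanged by
\[
\cR=-2u-k-\Pi,\qquad \cR^{-1}=-\frac{2u+2-\Pi}{(2u+1)(2u+k+1)} .
\]
Hence
\[
t(u)\,t_{k-1}(u+1)=\bra\,\cR^{-1}\;T_1(u)T_J(u+1)\;T_{1'}(-u-1)T_{J'}(-u-k)\;\cR\,\cA_J\ket .
\]
We may assume the $\theta_a$ generic. At $u=\theta_a$, the factor of site $a$ in $T_1(u)T_J(u+1)\cA_J$ is
\[
-\cP_{1a}\Big(1-\sum_{j\in J}\cP_{ja}\Big)\cA_J=-k\,\cA_I\,\cP_{1a}.
\]
The factors to its left preserve the image of $\cA_I$. We may therefore insert $\cA_I$ just after $\cR^{-1}$.

The covector $\bra\cP_{1'j}$ is symmetric in the spaces $1$ and $j$. So $\bra\Pi\,\cA_I=0$, and in the same way $\cA_{I'}\Pi\ket=0$. The first relation replaces $\cR^{-1}$ by its scalar part. Next use $\bra\cA_I=\bra\cA_{I'}$, and move $\cA_{I'}$ to the right with (\ref{F2}). This produces $\phi(-u-1)\,T_{I'}(-u-k)$. The second relation then replaces $\cR$ by $-2u-k$. Finally (\ref{F1}) produces $\phi(u+1)\,T_I(u)$. Collecting the scalar factors gives (\ref{fus}).

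(iii) Each coefficient of a matrix element of $t_k(u)$ is a finite sum of terms $k^l\str_{\Lambda^kV}(gX)$, with $X\in U(gl(V))$ independent of $k$. In a monomial basis of $\Lambda^kV$ which diagonalises $g$, the diagonal entries of $X$ are polynomials in the occupation numbers. The even occupation numbers take only the values $0$ and $1$. The sums over the odd ones are derivatives of geometric series in the $h_jx$. \finproof

\begin{thebibliography}{99}

\bibitem{Skl} E.K. Sklyanin, \textsl{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988) 2375.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \textsl{Spaces of quasi-exponentials and representations of the Yangian $Y(gl_N)$}, Transform. Groups \textbf{19} (2014) 861.

\bibitem{CLV} D. Chernyak, S. Leurent and D. Volin, \textsl{Completeness of Wronskian Bethe equations for rational $gl_{m|n}$ spin chains}, arXiv:2004.02865.

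\bibitem{CYSW} J. Cao, W.-L. Yang, K. Shi and Y. Wang, \textsl{Nested off-diagonal Bethe ansatz and exact solutions of the $su(n)$ spin chain with generic integrable boundaries}, arXiv:1312.4770.

\bibitem{MN} J.M. Maillet and G. Niccoli, \textsl{On separation of variables for reflection algebras}, arXiv:1904.00852.

\bibitem{MNO} A. Molev, M. Nazarov and G. Olshanski, \textsl{Yangians and classical Lie algebras}, Russian Math. Surveys \textbf{51} (1996) 205.

\bibitem{NO} M. Nazarov and G. Olshanski, \textsl{Bethe subalgebras in twisted Yangians}, Commun. Math. Phys. \textbf{178} (1996) 483.

\bibitem{Doi} A. Doikou, \textsl{Quantum spin chain with ``soliton non-preserving'' boundary conditions}, J. Phys. A \textbf{33} (2000) 8797.

\bibitem{AACDFR} D. Arnaudon, J. Avan, N. Cramp\'e, A. Doikou, L. Frappat and E. Ragoucy, \textsl{General boundary conditions for the $sl(N)$ and $sl(M|N)$ open spin chains}, J. Stat. Mech. (2004) P08005, math-ph/0406021.

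\bibitem{ACDFR} D. Arnaudon, N. Cramp\'e, A. Doikou, L. Frappat and E. Ragoucy, \textsl{Analytical Bethe Ansatz for open spin chains with soliton non preserving boundary conditions}, math-ph/0503014.

\bibitem{GMR} A. Gerrard, N. MacKay and V. Regelskis, \textsl{Nested algebraic Bethe ansatz for open spin chains with even twisted Yangian symmetry}, arXiv:1710.08409.

\bibitem{Reg} V. Regelskis, \textsl{Bethe vectors and recurrence relations for twisted Yangian based models}, SciPost Phys. \textbf{17} (2024) 126.

\bibitem{Wil} G. Wilson, \textsl{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. \textbf{133} (1998) 1.

\bibitem{Hai} L. Haine, \textsl{KP trigonometric solitons and an adelic flag manifold}, nlin/0701054.

\bibitem{MTVb} E. Mukhin, V. Tarasov and A. Varchenko, \textsl{Bispectral and $(gl_N,gl_M)$ dualities, discrete versus differential}, math/0605172.

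\bibitem{KSZ} V. Kazakov, A. Sorin and A. Zabrodin, \textsl{Supersymmetric Bethe ansatz and Baxter equations from discrete Hirota dynamics}, Nucl. Phys. B \textbf{790} (2008) 345.

\bibitem{Mal} B. Malgrange, \textsl{Sur les points singuliers des \'equations diff\'erentielles}, Enseign. Math. \textbf{20} (1974) 147.

\bibitem{KRS} P.P. Kulish, N.Yu. Reshetikhin and E.K. Sklyanin, \textsl{Yang--Baxter equation and representation theory I}, Lett. Math. Phys. \textbf{5} (1981) 393.

\end{thebibliography}

\end{document}
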